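# Steering a ferromagnet to continuous, first-order and Kosterlitz–Thouless transitions via temporal correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that a system can find its own critical point by feeding the lag-one autocorrelation of its order parameter back to its control parameter. We prove this for a large class of lattice ferromagnets, without assuming that they ever reach equilibrium. One rule, with no model-dependent parameter, drives the temperature almost surely to the transition point of the Potts model, for every number of states, and of the XY model. This holds in every dimension $d\ge2$ and from every initial state, so it covers continuous, first-order and Berezinskii–Kosterlitz–Thouless (BKT) transitions. For the planar Potts model with more than four states, a fixed set point produces a mixture of the ordered and disordered phases, with weights given by a lever rule.

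---

Many natural systems seem to operate close to a phase transition, and feedback is the usual explanation for how they stay there [1,2]. Chialvo, Cannas, Plenz and Grigera [3] proposed a particularly economical signal for such feedback: the first autocorrelation coefficient $AC(1)$ of the order parameter. Their rule climbs to the maximum of $AC(1)$. They supported it with a dynamic scaling argument and simulations of three models, and expected it to work much more widely.

Three obstacles stand in the way of a theorem. A large system in its ordered phase does not equilibrate between adjustments, because it coarsens. Near a first-order transition it can remain in the wrong phase for a very long time. And in the planar XY model the susceptibility has no peak to climb, since it is infinite throughout the low-temperature phase.

We overcome all three with a rule that holds $AC(1)$ at a set point slightly below one. The proof shows that the dynamics is in *local* equilibrium at most times and places, and that at most temperatures local equilibrium is enough to determine the signal.

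Let each site of $\mathbb Z^d$, $d\ge2$, carry a planar unit vector $s_x$ with angle $\theta_x\in G$. Here $G$ is the circle or its subgroup $\mathbb Z_q$, $q\ge2$. The Gibbs weight at inverse temperature $\beta$ is $\exp[\beta\sum_{x\sim y}V(\theta_x-\theta_y)]$, where $V$ is a finite sum
$$
V(\theta)=\sum_{k\ge1}J_k\cos k\theta,\qquad J_k\ge0,\quad J_1>0,\quad \sum_kJ_k=1. \tag{1}
$$
This class contains the Ising, Potts, clock and XY models. One time step is a heat-bath *sweep*: all even sites are resampled from their conditional laws, and then all odd sites. Relative to the uniform law on $G$, each conditional density lies in $[e^{-4d\beta},e^{4d\beta}]$.

Let $M$ be the sum of the spins in a cubic window of side $r\ge2$, and let $M'$ be the same sum one sweep later. In any Gibbs state, stationarity gives
$$
1-AC(1):=1-\frac{\langle M\cdot M'\rangle}{\langle|M|^2\rangle}=\frac{\Gamma}{r^{-d}\langle|M|^2\rangle},\qquad \Gamma:=\frac{\langle|M'-M|^2\rangle}{2r^d}. \tag{2}
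$$
No mean is subtracted from $M$. In place of dynamic scaling we use the bounds
$$
\tfrac16e^{-4d\beta}\le\Gamma\le2. \tag{3}
$$
For the upper bound, condition on the sublattice that is fixed during a half-sweep. The increments of the updated spins are then independent and centered, with second moment at most 2. Adding the two half-sweeps gives $\langle|M'-M|^2\rangle\le4r^d$. For the lower bound, condition on everything before the odd half-sweep. At least $r^d/3$ spins of the window are then drawn independently, each with variance at least $e^{-4d\beta}$.

Thus $1-AC(1)$ is comparable to an inverse susceptibility. Let $\langle\cdot\rangle_\beta$ be the infinite-volume state with free boundary conditions, and put
$$
\chi_r(\beta)=r^{-d}\langle|M|^2\rangle_\beta\;\le\;\chi(\beta)=\sum_x\langle s_0\cdot s_x\rangle_\beta .
$$
By Ginibre's inequalities [4], this state exists and is a translation-invariant Gibbs state, and its correlations are nonnegative and nondecreasing in $\beta$. Define
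$$
\beta_-=\sup\{\beta:\chi(\beta)<\infty\},\qquad \beta_+=\inf\{\beta:\chi_r(\beta)/\log r\to\infty\}. \tag{4}
$$
We assume $\beta_+<\infty$. When $\beta_-=\beta_+$ we call the transition *sharp* and write $\beta_c$ for the common value.

The controller stores one number $\beta_i$. Step $i$ uses an integer $n\ge3$, a window side $2\le r\le n$, a set point $1-\varepsilon\in(0,1)$ and the duration $T=\lceil\exp(\exp n^3)\rceil$. All its random choices are independent.

1. Draw $b$ uniformly from $[\beta_i+1/n,\;\beta_i+2/n]$. Run $T+1$ sweeps at inverse temperature $b$, continuing from the current configuration.
2. Draw a time $t$ uniformly from $\{1,\dots,T\}$, and a site $X$ uniformly from the even sites of $[1,T]^d$ (on a torus, from all even sites). Read $M$ and $M'$ in the window $X+\{0,\dots,r-1\}^d$ after sweeps $t$ and $t+1$.
3. Set
$$
Y_i=\frac{(1-\varepsilon)|M|^2-M\cdot M'}{r^d},\qquad \beta_{i+1}=\beta_i+\frac{Y_i}{i}\quad\text{clipped to }[0,n]. \tag{5}
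$$

On average, the system is cooled when $AC(1)<1-\varepsilon$ and heated otherwise. We write $\omega_i$ for the configuration after sweep $t$, translated by $-X$. A *limit state* is a weak limit point of the empirical laws $k^{-1}\sum_{i\le k}\delta_{\omega_i}$.

**Theorem 1.** *Take any model (1), any initial configuration and any $\beta_1\ge0$.*

*(a) On $\mathbb Z^d$, let $n=r=3+\lfloor\log i\rfloor$ and $\varepsilon=1/\log n$. Almost surely, all limit points of $\beta_i$ lie in $[\beta_-,\beta_+]$. If the transition is sharp, then $\beta_i\to\beta_c$ and every limit state is a Gibbs state at $\beta_c$.*

*(b) For every $\delta>0$ there is $n_0$ with the following property. Hold $n=r\ge n_0$ and $\varepsilon=1/\log n$ fixed. Then on every torus of even side $L\ge\lceil\exp n^{5/2}\rceil+2$, all limit points of $\beta_i$ lie almost surely in $[\beta_--\delta,\beta_++\delta]$.*

The schedule in (a) is the same for all $G$, $V$ and $d$. Part (b) addresses the concern about size raised in [3]: one setting of the controller serves all sufficiently large systems.

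The theorem rests on the following estimate. There are numbers $\eta_n\to0$, depending only on $d$ and $J_1$, such that for all large $n$, all $\beta_i\le n$ and *every* configuration at the start of the step,
$$
\tfrac16e^{-4d(\beta_i+1)}-\varepsilon\chi_r(\beta_i+\tfrac2n)-\eta_n\;\le\;\mathbb E[Y_i\mid\text{past}]\;\le\;2-\varepsilon\chi_r(\beta_i)+\eta_n. \tag{6}
$$
Up to $\eta_n$, this is what (2) and (3) would give in equilibrium. The proofs are in the Supplementary Material. We now apply the theorem.

***Potts model.*** Take $G=\mathbb Z_q$ and $J_1=\dots=J_{q-1}=1/(q-1)$, so that $V=(q\mathbf 1_{\theta=0}-1)/(q-1)$. The case $q=2$ is the Ising model. Let $\beta_c$ be the onset of spontaneous magnetization.

The correlation $\langle s_x\cdot s_y\rangle_\beta$ is the probability that $x$ and $y$ are connected in the free random-cluster measure [5]. For $\beta<\beta_c$ it decays exponentially [6], so $\chi(\beta)<\infty$. For $\beta>\beta_c$ that measure has a unique infinite cluster, of some density $\rho(\beta)>0$ [5]. The FKG inequality then gives
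$$
\chi_r(\beta)\ge\rho(\beta)^2r^d. \tag{7}
$$
The transition is therefore sharp in the sense of (4). *For every $q\ge2$ and $d\ge2$, the rule of Theorem 1(a) converges almost surely to the Potts transition point, whatever the order of the transition.*

***Planar Potts model with $q>4$.*** Here the transition is first order. At $\beta_c$ the free state has exponentially decaying correlations, so $\chi_0:=\chi(\beta_c)<\infty$, while the $q$ monochromatic states have magnetization $m=|\langle s_0\rangle|>0$ [7]. Every Gibbs state is a convex combination of these $q+1$ states [8].

Because the susceptibility jumps, the window no longer needs to grow. Fix $\varepsilon$ and $r$ with
$$
\varepsilon\chi_0<\tfrac16e^{-8(\beta_c+1)},\qquad \varepsilon m^2r^2>2. \tag{8}
$$
Any small enough $\varepsilon$, followed by any large enough $r$, will do. Let $y_{\rm dis}$ and $y_{\rm ord}$ be the equilibrium means of $Y$ at $\beta_c$ in the free state and in a monochromatic state. By symmetry, $y_{\rm ord}$ does not depend on the color. Equations (2), (3) and (8) give $y_{\rm dis}>0>y_{\rm ord}$.

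**Theorem 2.** *Run the rule on $\mathbb Z^2$ with these fixed $\varepsilon$ and $r$, and with $n=r+\lfloor\log i\rfloor$. From any initial condition, $\beta_i\to\beta_c$ almost surely. Every limit state is a Gibbs state at $\beta_c$ in which the ordered phases have total weight*
$$
\lambda=\frac{y_{\rm dis}}{y_{\rm dis}-y_{\rm ord}}\in(0,1). \tag{9}
$$

A whole range of set points thus leads to the same temperature, and the set point selects the proportions of the phases. No hysteresis survives in the limit. Equation (9) concerns the sampled configurations, and does not say whether the phases share space or alternate in time.

***XY model.*** Take $G$ to be the circle and $V=\cos\theta$. The Simon–Lieb–Rivasseau inequality [9] implies that correlations decay exponentially if $\sum_{|x|_\infty=k}\langle s_0\cdot s_x\rangle_\beta<1$ for some $k$. So when $\chi(\beta)=\infty$, each such shell contributes at least 1, and
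$$
\chi_r(\beta)\ge2^{-d}\sum_{|x|_\infty\le r/2}\langle s_0\cdot s_x\rangle_\beta\ge2^{-d}\lfloor r/2\rfloor .
$$
Hence $\beta_+=\beta_-=:\beta_c$. For $d=2$ this is the BKT point. It is finite [10], correlations decay exponentially for $\beta<\beta_c$, and they are at least $1/(8|x|)$ for $\beta\ge\beta_c$ [11]. For $d\ge3$, finiteness follows by Ginibre's inequalities, on deleting the bonds that leave a plane.

*In every dimension $d\ge2$, the rule of Theorem 1(a) converges almost surely to the point where the XY susceptibility diverges.* In the plane it finds the edge of the critical phase, although there is no spontaneous magnetization on either side.

These results have limits. The durations $T$ are enormous, so we prove convergence but no practical rate. Theorem 1(b) does not place the system within the finite-size scaling window. We do not analyze the hill-climbing rule of [3] itself. Heisenberg spins, and the irreversible flocking and neuronal models of [3], lie outside our class.

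In conclusion, the lag-one autocorrelation of the order parameter suffices to locate continuous, first-order and BKT transitions in a system that is never assumed to be in equilibrium. The closest earlier work is [3] and its extension to a single neuron [12]. Other self-tuning schemes, also studied numerically, use the susceptibility or cluster connectivity [13]. Self-organization to a first-order transition was proposed and simulated in [14]. Rigorous feedback models include the Curie–Weiss model of Cerf and Gorny and the planar Ising model of Forien [15], both of which put the feedback into a static measure. We know of no earlier proof that feedback dynamics finds the first-order Potts point or the BKT point.

Our methods also have precursors. The update (5) is a Robbins–Monro recursion [16]. Lemma 1 below is a quantitative form of Holley's free-energy argument [17], and is related to the locally stationary distributions of [18]. Lemma 2 makes effective an idea of Lebowitz, developed for rotators and abelian ferromagnets in [19]: states with equal energy have equal symmetric correlations.

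## Supplementary Material

Throughout, $n$ is large, $\ell=\lceil\exp n^{5/2}\rceil$ and $\Lambda=\{1,\dots,\ell\}^d$. We write $\pi^\tau$ for the Gibbs measure in $\Lambda$ at inverse temperature $b$ with boundary spins $\tau$. Relative entropy is $H$, and $\|\cdot\|$ is total variation distance.

### S1. Local equilibrium

Let $\nu_{t,z}$ be the law, after $t$ sweeps, of the spins in $z+\Lambda$ and its outer boundary. Let $\nu^{\rm eq}_{t,z}$ be obtained from it by keeping the boundary spins $\tau$ and redrawing the interior from $\pi^\tau$.

**Lemma 1.** *Let $b\le n+1$. Take any initial configuration, on $\mathbb Z^d$ or on a torus of even side $L\ge\ell+2$. If $t$ and $z$ are distributed as $t$ and $X$ in the rule, then the mean of $\|\nu_{t,z}-\nu^{\rm eq}_{t,z}\|$ is at most $T^{-1/4}$.*

*Proof.* Consider first a torus with $N$ sites and Gibbs measure $\pi$. Let $\mu_t$ be the law after $t$ sweeps and $P_e$ the even half-sweep. Relative to the uniform measure, $\mu_1$ has density at most $e^{4dbN}$ and $\pi$ has density at least $e^{-2dbN}$. Hence $H(\mu_1|\pi)\le6dbN$.

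The chain rule gives $H(\mu|\pi)=H(\mu P_e|\pi)+H(\mu|\mu P_e)$, and the odd half-sweep does not increase $H(\cdot|\pi)$. Therefore
$$
\sum_{t=1}^TH(\mu_t|\mu_tP_e)\le6dbN. \tag{S1}
$$

Let $\tilde\nu_{t,z}$ be the marginal of $\mu_tP_e$ on the same sites as $\nu_{t,z}$. The measures $\mu_t$ and $\mu_tP_e$ agree on the odd spins, and given these the second is a product measure. Relative entropy with respect to a product measure is superadditive. So for disjoint cubes of side $\ell+2$ at positions $z_j$,
$$
\sum_jH(\nu_{t,z_j}|\tilde\nu_{t,z_j})\le H(\mu_t|\mu_tP_e).
$$
The torus holds at least $N/(2\ell+4)^d$ such cubes. Average over all translates of this packing, and use (S1) and the Pinsker and Jensen inequalities. The mean of $\|\nu_{t,z}-\tilde\nu_{t,z}\|$ over $t$ and all sites $z$ is then at most $[3db(2\ell+4)^d/T]^{1/2}$.

Fix $t,z$ and let $S$ be a sweep of $z+\Lambda$ with frozen boundary. Its even half preserves $\tilde\nu$. Its odd half preserves $\nu$, since $\mu_t$ results from an odd half-sweep. Consequently $\|\nu S-\nu\|\le2\|\nu-\tilde\nu\|$.

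For each $\tau$, the kernel $S$ preserves $\pi^\tau$ and has density at least $\alpha=e^{-4db\ell^d}$. It therefore contracts total variation by the factor $1-\alpha$, and integrating over $\tau$ gives
$$
\|\nu-\nu^{\rm eq}\|\le\|\nu-\nu S\|+(1-\alpha)\|\nu-\nu^{\rm eq}\|.
$$
So the mean of $\|\nu-\nu^{\rm eq}\|$ is at most
$$
2e^{4db\ell^d}\,[3db(2\ell+4)^d/T]^{1/2}. \tag{S2}
$$
Restricting $z$ to even sites costs a factor 2.

On $\mathbb Z^d$, influence travels at most two sites per sweep. The laws $\nu_{t,z}$ with $t\le T$ and $z\in[1,T]^d$ thus coincide with those on a torus of side $8T$ with a suitably copied initial configuration. Restricting $z$ to the even sites of $[1,T]^d$ costs a factor at most $3\cdot8^d$.

Finally, the factor multiplying $T^{-1/2}$ has logarithm $\exp O(n^{5/2})$, whereas $\log T\ge\exp n^3$. ∎

### S2. Insensitivity to boundary conditions

Let $\mathcal U$ be the set of even $u$ for which the window $W_u=u+\{0,\dots,r-1\}^d$ lies in $\{2,\dots,\ell-1\}^d$. Then $|\mathcal U|\ge\ell^d/3$. Let $\chi^\tau(b)$ be the average over $u\in\mathcal U$ of $r^{-d}\pi^\tau(|M|^2)$, with $M$ taken in $W_u$.

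**Lemma 2.** *Uniformly in $r\le n$ and $0\le\beta\le n$, the mean of $\sup_\tau|\chi^\tau(b)-\chi_r(b)|$ over $b\in[\beta+1/n,\beta+2/n]$ is at most $\exp[-n^{3/2}/(4d)+O(n\log n)]$.*

*Proof.* Let $\theta\sim\pi^0$, with all boundary angles zero, and $\theta'\sim\pi^\tau$ be independent. For $p\in\mathbb Z^\Lambda$ put
$$
a(p)=\mathbb E\cos(p\cdot\theta),\qquad D(p)=a(p)-\mathbb E\cos(p\cdot\theta').
$$
We write $a(x,y)$ and $D(x,y)$ when $p\cdot\theta=\theta_x-\theta_y$.

*Step 1: positivity* [4,19]. Let $\tilde G=\{\phi:2\phi\in G\}$. Take $A$ uniform on $\tilde G^\Lambda$, an independent $g$ uniform on $G^\Lambda$, and $A'=A-g$. Then $\theta=A-A'$ and $\theta'=A+A'$ are independent and uniform on $G^\Lambda$. Moreover, given the coset $A+G^\Lambda$, the variables $A$ and $A'$ are independent and identically distributed. So $F(A)F(A')$ has nonnegative mean for every bounded real $F$.

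For any real $\varphi$,
$$
\begin{aligned}
\cos(p\cdot\theta)+\cos(p\cdot\theta'-\varphi)&=2\cos(p\cdot A-\tfrac\varphi2)\cos(p\cdot A'-\tfrac\varphi2),\\
\cos(p\cdot\theta)-\cos(p\cdot\theta'-\varphi)&=2\sin(p\cdot A-\tfrac\varphi2)\sin(p\cdot A'-\tfrac\varphi2).
\end{aligned}\tag{S3}
$$
By the first line, the joint Gibbs weight, boundary bonds included, has the form $\exp\sum_jF_j(A)F_j(A')$. Expanding the exponential shows that
$$
\mathbb E[F(A)F(A')]\ge0 \tag{S4}
$$
under $\pi^0\otimes\pi^\tau$ as well. By the second line, $\mathbb E\cos(p\cdot\theta)\ge\mathbb E\cos(p\cdot\theta'-\varphi)$. In particular $0\le D(p)\le2$.

*Step 2: nearest neighbors.* Let $f^\tau(b)$ be $\ell^{-d}$ times the logarithm of the partition function, and let $f=f^0$. These functions are convex, with $|f'|\le2d$ and $|f^\tau-f|\le4db/\ell$.

The difference $\ell^d[f'-(f^\tau)']$ is a sum over bonds and harmonics whose terms are nonnegative by Step 1. With $h=\ell^{-1/2}\le b$, convexity gives
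$$
(f^\tau)'(b)\ge\frac{f^\tau(b)-f^\tau(b-h)}h\ge f'(b-h)-\frac{8db}{h\ell}.
$$
Hence, for every $\tau$,
$$
J_1\ell^{-d}\sum_{\text{bonds }xy\subset\Lambda}D(x,y)\le\Delta(b):=f'(b)-f'(b-h)+\frac{8db}{h\ell}. \tag{S5}
$$
The integral of $f'(b)-f'(b-h)$ over any interval is at most $4dh$. So the mean of $\Delta(b)$ over our interval of length $1/n$ is at most $12d(n+1)\ell^{-1/2}$. This step is the reason for randomizing $b$.

*Step 3: doubling the distance.* For $p,p'\in\mathbb Z^\Lambda$ and real $v$, let
$$
\Psi(v)=\mathbb E\Big[\big(\cos(p\cdot\theta)-\cos(p\cdot\theta')\big)\,e^{v\cos(p'\cdot\theta)\cos(p'\cdot\theta')}\Big].
$$
Since $2\cos(p'\cdot\theta)\cos(p'\cdot\theta')=\cos(2p'\cdot A)+\cos(2p'\cdot A')$, Eq. (S4) gives $\Psi(v)\ge0$ for both signs of $v$. Also $\Psi(0)=D(p)$, and $|\Psi''|\le2e$ on $[-1,1]$. Taylor's formula yields $|\Psi'(0)|\le D(p)/v+ev$ for $0<v\le1$. Optimizing over $v$ gives $|\Psi'(0)|\le4\sqrt{D(p)}$.

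By independence and the product formula for cosines,
$$
2\Psi'(0)=a(p')\,[D(p+p')+D(p-p')]-[a(p+p')+a(p-p')]\,D(p').
$$
Since $D\ge0$ and $0\le a\le1$, it follows that
$$
a(y,z)\,D(x,z)\le8\sqrt{D(x,y)}+2D(y,z). \tag{S6}
$$

To bound $a(y,z)$ from below, switch off every coupling except $J_1$ along a shortest path from $y$ to $z$. This can only lower $a$ [4]. Thus $a(y,z)\ge w(bJ_1)^{|y-z|_1}$, where $w(c)$ is the mean of $\cos\theta$ under the weight $e^{c\cos\theta}$ on $G$. Now $w(0)=0$, and $w'(c)$ is a variance bounded below by $e^{-2c}/2$. So $w$ is increasing and $w(c)\ge c/15$ on $[0,1]$. As $b\ge1/n$, any two sites of a window satisfy
$$
a(y,z)\ge a_*:=(J_1/15n)^{dn}.
$$

Let $D_j(u)$ be the maximum of $D(x,y)$ over $x,y\in W_u$ with $|x-y|_1\le2^j$. Applying (S6) at midpoints of shortest paths gives $D_{j+1}\le(11/a_*)\sqrt{D_j}$. Hence
$$
D_j(u)\le(11/a_*)^2D_0(u)^{\kappa},\qquad \kappa=2^{-j}.
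$$
Choose $j$ with $dn\le2^j<2dn$, so that $D_j(u)$ covers all pairs in the window.

*Step 4: averaging.* Each bond lies in at most $r^d$ windows, so by (S5) the average of $D_0(u)$ over $\mathcal U$ is at most $3r^d\Delta(b)/J_1$. Jensen's inequality gives, for every $\tau$,
$$
0\le\chi^0(b)-\chi^\tau(b)\le\gamma(b):=r^d(11/a_*)^2\,[3r^d\Delta(b)/J_1]^{\kappa}.
$$
The free infinite-volume state is a translation-invariant Gibbs state, so $\chi_r(b)$ is an average of the $\chi^\tau(b)$. Therefore $|\chi^\tau(b)-\chi_r(b)|\le\gamma(b)$.

Apply Jensen's inequality once more, now in $b$. The mean of $\Delta$ is at most $12d(n+1)\exp(-n^{5/2}/2)$, while $\kappa\ge1/(2dn)$ and $\log(1/a_*)=O(n\log n)$. This gives the stated bound. ∎

### S3. Proof of Eq. (6)

Condition on the past and on $b$. Replace $X$ by $z+u$, where $z$ has the law of $X$ and $u$ is independent and uniform on $\mathcal U$. This changes the law of $X$ by at most $3d\ell/T$ in total variation, and not at all on a torus.

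The window $z+W_u$ has no neighbor outside $z+\Lambda$. Its spins after sweep $t+1$ are therefore the same as if that sweep were performed in $z+\Lambda$ with frozen boundary. Since $|Y_i|\le2r^d$, Lemma 1 lets us replace $\nu_{t,z}$ by $\nu^{\rm eq}_{t,z}$. The two replacements change the mean of $Y_i$ by at most $4n^d(T^{-1/4}+3d\ell/T)$.

The law $\nu^{\rm eq}_{t,z}$ is a mixture of the measures $\pi^\tau$, with weights that do not depend on $u$. Each $\pi^\tau$ is stationary for the frozen-boundary sweep, so (2) and (3) apply to it. Under $\pi^\tau$, the mean of $Y_i$ averaged over $u$ thus lies between
$$
\tfrac16e^{-4db}-\varepsilon\chi^\tau(b)\qquad\text{and}\qquad2-\varepsilon\chi^\tau(b).
$$
Now average over $b$. Lemma 2 replaces $\chi^\tau(b)$ by $\chi_r(b)$ with a vanishing error, however the mixture depends on $b$. Finally, $b\le\beta_i+1$ and $\chi_r(\beta_i)\le\chi_r(b)\le\chi_r(\beta_i+2/n)$. This proves (6). ∎

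### S4. Proof of Theorem 1

Fix $\delta>0$. If $\beta_i\le\beta_--\delta$ and $n$ is large, then $\chi_r(\beta_i+2/n)\le\chi(\beta_--\delta/2)<\infty$. If $\beta_i\ge\beta_++\delta$, then $\varepsilon\chi_r(\beta_i)\ge\chi_n(\beta_++\delta)/\log n$, which tends to infinity. By (6), there is $c>0$ such that for all large $n$,
$$
\mathbb E[Y_i\mid\text{past}]\ge c\ \text{ if }\beta_i\le\beta_--\delta,\qquad \mathbb E[Y_i\mid\text{past}]\le-c\ \text{ if }\beta_i\ge\beta_++\delta. \tag{S7}
$$

Put $\xi_i=Y_i-\mathbb E[Y_i\mid\text{past}]$. Since $|\xi_i|\le4r^d$ and $r=O(\log i)$, the martingale $\sum\xi_i/i$ is bounded in $L^2$ and converges almost surely. Let $0<\delta'<\delta$. From some random index on, $|Y_i|/i\le\delta'$, and every sum of consecutive terms $\xi_i/i$ has modulus at most $\delta'$.

Suppose that, beyond this index, $\beta_j,\dots,\beta_{k-1}\ge\beta_++\delta$. The clipping at 0 is inactive there, and the clipping at $n$ can only lower $\beta$. Hence
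$$
\beta_k\le\beta_j+\delta'-c\sum_{i=j}^{k-1}\frac1i .
$$
The harmonic series diverges, so the sequence must fall below $\beta_++\delta$. Each later excursion above that level starts at most $\delta'$ above it, and so stays within $2\delta'$ of it. As $\delta'$ is arbitrary, $\limsup\beta_i\le\beta_++\delta$.

The same argument gives $\liminf\beta_i\ge\beta_--\delta$ once $n>\beta_-$. This proves (b). Letting $\delta\downarrow0$ along a sequence proves the first claim of (a).

Now suppose $\beta_i\to\beta_c$, and let $b_i$ be the value of $b$ at step $i$. Take a continuous local function $F$ and a finite set $\Sigma$ of sites. Let $F_b$ be $F$ minus its Gibbs conditional expectation, at inverse temperature $b$, given the spins outside $\Sigma$.

For all but a vanishing fraction of $u\in\mathcal U$, the translates by $u$ of $\Sigma$ and of the support of $F_b$ lie in $\Lambda$. For those $u$, the translate of $F_b$ has mean zero under every $\pi^\tau$. Lemma 1, used as in S3, then gives $\mathbb E[F_{b_i}(\omega_i)\mid\text{past}]\to0$.

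The strong law for bounded martingale differences yields $k^{-1}\sum_{i\le k}F_{b_i}(\omega_i)\to0$. Since $F_{b_i}\to F_{\beta_c}$ uniformly, $F_{\beta_c}$ has mean zero in every limit state. Taking all $\Sigma$ and a countable dense family of $F$ shows that every limit state is a Gibbs state at $\beta_c$. ∎

### S5. Proof of Theorem 2

For $\beta\le\beta_c$, monotonicity gives $\chi_r(\beta)\le\chi_0$. For $\beta>\beta_c$, the free random-cluster measure dominates the wired measure at $\beta_c$, whose infinite cluster has density $m$ [5]. So (7) gives $\chi_r(\beta)\ge m^2r^2$.

By (6) and (8), Eq. (S7) holds with $\beta_\pm=\beta_c$ for every $\delta>0$ and all large $n$. The arguments of S4 then show that $\beta_i\to\beta_c$ and that every limit state is a Gibbs state at $\beta_c$.

Since $0<\beta_c<\infty$, the clipping in (5) is eventually inactive, and so $\sum Y_i/i$ converges. Kronecker's lemma gives
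$$
k^{-1}\sum_{i\le k}Y_i\to0 .
$$

Let $y_b(\omega)$ be the mean of $Y$, for the window at the origin, over one sweep started from $\omega$. This function is local, and continuous in $b$. Because $X$ is even, the variables $Y_i-y_{b_i}(\omega_i)$ are bounded martingale differences. It follows that $y_{\beta_c}$ has mean zero in every limit state.

By [8], such a state gives some weight $1-\lambda$ to the free state and total weight $\lambda$ to the monochromatic states. Therefore $(1-\lambda)y_{\rm dis}+\lambda y_{\rm ord}=0$, which is (9). ∎

## References

[1] P. Bak, *How Nature Works* (Springer, 1996).

[2] D. Sornette, A. Johansen, I. Dornic, J. Phys. I **5**, 325 (1995).

[3] D. R. Chialvo, S. A. Cannas, D. Plenz, T. S. Grigera, arXiv:1905.11758 (2019).

[4] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[5] G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chaps. 1, 4 and 5.

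[6] H. Duminil-Copin, A. Raoufi, V. Tassion, Ann. Math. **189**, 75 (2019).

[7] H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, V. Tassion, arXiv:1611.09877, Theorems 1.1 and 1.2.

[8] A. Glazman, I. Manolescu, arXiv:2106.02403, Theorem 1.1.

[9] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* 127; M. Aizenman, B. Simon, *ibid.* 137; V. Rivasseau, *ibid.* 145.

[10] J. Fröhlich, T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[11] D. van Engelenburg, M. Lis, arXiv:2110.09465, Theorem 1.

[12] J. T. Moraes et al., arXiv:2206.10000 (2022).

[13] O. Peters, M. Girvan, arXiv:0902.1956 (2009); J. Machta et al., Phys. Rev. Lett. **75**, 2792 (1995); Y. Tomita, Y. Okabe, Phys. Rev. Lett. **86**, 572 (2001).

[14] S. di Santo, R. Burioni, A. Vezzani, M. A. Muñoz, Phys. Rev. Lett. **116**, 240601 (2016).

[15] R. Cerf, M. Gorny, Ann. Probab. **44**, 444 (2016); N. Forien, arXiv:2002.08337 (2020).

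[16] H. Robbins, S. Monro, Ann. Math. Stat. **22**, 400 (1951).

[17] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[18] K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman, D. X. Wu, arXiv:2405.20849 (2024).

[19] J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977); J. Bricmont, J.-R. Fontaine, L. J. Landau, Commun. Math. Phys. **56**, 281 (1977); A. Messager, S. Miracle-Solé, C.-E. Pfister, *ibid.* **58**, 19 (1978); C.-E. Pfister, *ibid.* **86**, 375 (1982).
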